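\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[section]
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\moncr}{\operatorname{mon-cr}}

\begin{document}

\title{Adjacent crossings do not matter in monotone drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The independent crossing number of a graph ignores crossings between edges with a common end. Motivated by the question whether it equals the crossing number, we prove that the two coincide for $x$-monotone drawings. Using rooted models obtained from Kempe chains, we also remove adjacent crossings from two classes of drawings on arbitrary surfaces.
\end{abstract}
\maketitle

\section{Introduction}

In 1970 Tutte~\cite{Tutte} set aside crossings between adjacent edges as easy to remove. Whether they can be removed at no cost is still unknown. Let $\crs(D)$ be the number of crossings in a drawing $D$, and let $\crs_-(D)$ be the number of crossings between edges with no common end. Let $\crs(G)$ and $\crs_-(G)$ be the minima of these numbers over all drawings of a graph $G$ in the plane.

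\begin{prob}[see Pach and T\'oth~\cite{PT}]\label{p:plane}
Is $\crs_-(G)=\crs(G)$ for every graph $G$?
\end{prob}

Schaefer's survey~\cite{Schaefer} describes the history of this problem, and we recall only what bears on our results. If edges $ab$ and $ac$ cross, then exchanging their initial arcs lowers $\crs(D)$. It can raise $\crs_-(D)$, however, since a crossing of $ab$ with another edge at $b$ may be handed over to $ac$. By the Hanani--Tutte theorem, $\crs_-(G)=0$ implies $\crs(G)=0$. On general surfaces even this is open.

\begin{prob}[see Fulek and Kyn\v{c}l~\cite{FK}]\label{p:surface}
If $G$ has a drawing $D$ on a surface $S$ with $\crs_-(D)=0$, does $G$ embed in $S$?
\end{prob}

The answer is positive for the projective plane~\cite{PSS} and for the torus~\cite{FPS}.

In this paper we settle Problem~\ref{p:plane} for monotone drawings, and Problem~\ref{p:surface} for two classes of drawings. Both problems remain open in general. A drawing in the plane is \emph{monotone} if its vertices have distinct $x$-coordinates and every vertical line meets every edge at most once. The following two theorems are the closest earlier results. They show that adjacent crossings do matter in both settings if crossings are counted modulo two. An \emph{odd pair} is a pair of edges crossing an odd number of times.

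\begin{thm}[Fulek, Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{FPSS}]\label{t:FPSS}
For every $k>0$ there is a graph with a prescribed left-to-right order of vertices such that some monotone drawing in this order has only two odd pairs of independent edges, while every such drawing has at least $k+2$ odd pairs.
\end{thm}

\begin{thm}[Fulek and Kyn\v{c}l~\cite{FK}]\label{t:FK}
Some graph of genus five has a drawing on the orientable surface of genus four with no odd pair of independent edges.
\end{thm}

In~\cite{FPSS} a monotone separation of this kind is converted into a separation for unrestricted drawings in the plane. Our main theorem shows that the corresponding monotone example does not exist for the crossing number. Let $\moncr(G)$ and $\moncr_-(G)$ be the minima of $\crs(D)$ and $\crs_-(D)$ over monotone drawings of $G$.

\begin{thm}\label{t:main}
For every monotone drawing $D$ of a graph $G$ there is a monotone drawing $D'$ of $G$, with the same vertex positions, such that no two adjacent edges cross in $D'$ and $\crs(D')\le\crs_-(D)$. In particular, $\moncr_-(G)=\moncr(G)$.
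\end{thm}

Our approach to Problem~\ref{p:surface} comes from graph coloring. In proving that graphs with no $K_7^{\vee}$-minor are $6$-colorable, Norin and Totschnig~\cite{NT} turn overlapping Kempe chains into a rooted model of a cycle, using a lemma of Kriesell and Mohr~\cite{KM}. The same configuration appears in every drawing. Color each vertex by itself, and each crossing of adjacent edges by their common end. The edge $uv$ then becomes a path in the colors $u$ and $v$, and a rooted model disentangles all these paths at once. This gives our second theorem.

\begin{thm}\label{t:surface}
Let $D$ be a drawing of a graph $G$ on a surface $S$. Suppose that either
\begin{itemize}
\item[(i)] the edges that cross an adjacent edge form a bipartite graph, or
\item[(ii)] $G$ can be oriented so that no two edges with a common head cross.
\end{itemize}
Then $G$ is a minor of a graph that has a drawing on $S$ with at most $\crs_-(D)$ crossings. In particular, if $\crs_-(D)=0$ then $G$ embeds in $S$, and if $G$ has maximum degree at most three then $G$ has a drawing on $S$ with at most $\crs_-(D)$ crossings.
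\end{thm}

The crossed edges in the example of Theorem~\ref{t:FK} form a forest, so Theorem~\ref{t:surface} has no analogue modulo two.

Section~\ref{s:rooted} contains two lemmas on rooted models. The first, which yields part~(i), is not ours. The second extends the lemma of Kriesell and Mohr by a fixed point argument. We deduce Theorem~\ref{t:surface} in Section~\ref{s:surface}.

In Section~\ref{s:main} we prove Theorem~\ref{t:main}. A rooted model may send many edges through a single crossing, so there we work with switches between two adjacent edges and do not contract. For each edge $e$ we switch all edges adjacent to $e$ simultaneously. One such move may create independent crossings, but we show that the sum of the changes over all $e$ is not positive. Section~\ref{s:remarks} discusses what remains open.

\subsection*{Notation}
Graphs are finite and simple. Two distinct edges are \emph{adjacent} if they have a common end, and \emph{independent} otherwise. In a drawing, edges are simple arcs with no vertex in their interior. Two edges share finitely many interior points, each of which is a proper crossing, and no three edges share an interior point.

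\section{Rooted models}\label{s:rooted}

Let $H$ and $\Gamma$ be graphs with $V(H)\subseteq V(\Gamma)$. We call the vertices of $H$ \emph{roots}. A \emph{rooted $H$-model} in $\Gamma$ is a family of pairwise disjoint sets $U_v\subseteq V(\Gamma)$, for $v\in V(H)$, called \emph{bags}, such that
\begin{itemize}
\item $v\in U_v$ and $U_v$ induces a connected subgraph, for every root $v$, and
\item some edge of $\Gamma$ joins $U_u$ to $U_v$, for every $uv\in E(H)$.
\end{itemize}
An \emph{$H$-system} in $\Gamma$ consists of a coloring $c:V(\Gamma)\to V(H)$, not necessarily proper, with $c(v)=v$ for every root $v$, together with a path $P_{uv}$ from $u$ to $v$ for every $uv\in E(H)$, all of whose vertices have color $u$ or $v$. The only roots on $P_{uv}$ are therefore its ends. For proper colorings these are the schemes of K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR}, and the systems of Kempe chains studied in~\cite{KM}.

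Our first lemma concerns bipartite $H$. An unrooted version, for $H$ of minimum degree at least two, is stated by Biswal, Lee and Rao~\cite{BLR}. We recall the rooted statement and the idea of proving it by matroid union from unpublished notes which, to the best of our memory, are due to Erginsoy. We include a proof because we know of no published one. It uses the following classical result.

\begin{thm}[Matroid union theorem, see~{\cite[Chapter 42]{Schrijver}}]\label{t:union}
Let $M_1,\dots,M_k$ be matroids on a finite set $X$ with rank functions $r_1,\dots,r_k$. The maximum of $\sum_i|I_i|$, over pairwise disjoint sets $I_i$ independent in $M_i$, equals
$$\min_{Y\subseteq X}\Big(|X\setminus Y|+\sum_i r_i(Y)\Big).$$
\end{thm}

\begin{lem}\label{l:bipartite}
If $H$ is bipartite, then every graph with an $H$-system has a rooted $H$-model.
\end{lem}

\begin{proof}
Let $\Gamma$ be a counterexample with $|V(\Gamma)|$ minimum. Every non-root vertex lies on a path of the system, as otherwise we could delete it. Moreover,
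\begin{itemize}
\item[($*$)] no $H$-system in a subgraph of $\Gamma$ gives two adjacent vertices the same color.
\end{itemize}
Indeed, two such vertices are not both roots. Contracting the edge between them leaves a smaller graph with an $H$-system, and a rooted model in that graph yields one in $\Gamma$. In particular, colors alternate along every $P_{uv}$.

Let $(A,B)$ be a bipartition of $H$. Let $N_A$ and $N_B$ be the sets of non-root vertices with colors in $A$ and $B$, respectively, and assume by symmetry that $|N_B|\ge|N_A|$. If $N_B=\emptyset$ then every $P_{uv}$ is a single edge and the roots form the required model. So $N_B\ne\emptyset$.

For $a\in A$ define a multigraph $F_a$ with vertex set $c^{-1}(a)$. For every $x\in N_B$ lying on a path $P_{ab}$, it has an edge labeled $x$ joining the two neighbors of $x$ on this path. As $b=c(x)$, each label occurs at most once in $F_a$. Let $M_a$ be the cycle matroid of $F_a$, regarded as a matroid on $N_B$ in which unused labels are loops. Let $r_a$ be its rank function, and let $r=\sum_{a\in A}r_a$. Then
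$$r(N_B)\le\sum_{a\in A}\big(|c^{-1}(a)|-1\big)=|N_A|\le|N_B|.$$
Choose a minimal non-empty set $X\subseteq N_B$ with $r(X)\le|X|$. Then $r(Y)\ge|Y|$ for every proper subset $Y$ of $X$, and so
$$\min_{Y\subseteq X}\big(|X\setminus Y|+r(Y)\big)=r(X).$$
By Theorem~\ref{t:union} there are pairwise disjoint sets $I_a\subseteq X$ such that $I_a$ is a basis of $X$ in $M_a$ for every $a\in A$.

Recolor the vertices of each $I_a$ with $a$, and delete the other vertices of $X$. Suppose that $x\in X$ lies on $P_{ab}$. Its two neighbors on $P_{ab}$ are joined in $F_a$ by a path with labels in $I_a$, and hence they are joined in $\Gamma$ by a path whose vertices all have color $a$ now. Replacing every such $x$ in this way turns $P_{ab}$ into a walk in the colors $a$ and $b$. Thus we obtain an $H$-system in a subgraph of $\Gamma$. Every vertex of $X$ labels an edge of some $F_a$, so some $I_a$ is non-empty. A vertex of this $I_a$ has a neighbor of color $a$, contrary to ($*$).
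\end{proof}

Kriesell and Mohr~\cite[Theorem 4]{KM} proved that the conclusion of Lemma~\ref{l:bipartite} also holds if $H$ is connected and has at most one cycle. Such a graph has an orientation with all in-degrees at most one, so our second lemma extends their result. It relies on the following form of Brouwer's theorem.

\begin{thm}[Poincar\'e--Miranda theorem, see~\cite{Kulpa}]\label{t:PM}
Let $Q=\prod_{i=1}^k[0,\ell_i]$ and let $\varphi:Q\to\mathbb R^k$ be continuous. Suppose that $\varphi_i(t)\le0$ whenever $t_i=0$, and $\varphi_i(t)\ge0$ whenever $t_i=\ell_i$. Then $\varphi(t)=0$ for some $t\in Q$.
\end{thm}

\begin{lem}\label{l:oriented}
Let $\Gamma$ be a graph with an $H$-system. Suppose that $H$ can be oriented so that, for all distinct edges $e$ and $f$ with a common head, $P_e$ and $P_f$ meet only in this head. Then $\Gamma$ has a rooted $H$-model.
\end{lem}

\begin{proof}
We cut every path short at a point where it just reaches the bag of its head. For $e\in E(H)$ let $\ell_e$ be the length of $P_e$. For $x\in V(P_e)$ let $p_e(x)$ be the distance along $P_e$ from the tail of $e$ to $x$. For $t\in\prod_e[0,\ell_e]$ define $\varphi_e(t)$ to be the maximum of $t_e-\ell_e$ and of the numbers
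\begin{equation}\label{e:min}
\min\{t_e-p_e(x),\ t_f-p_f(x)\},
\end{equation}
where $f$ is an edge whose tail is the head of $e$, and $x\in V(P_e)\cap V(P_f)$. Such a vertex $x$ is colored by the head of $e$, so $p_e(x)\ge1$. Hence $\varphi_e(t)<0$ if $t_e=0$, and clearly $\varphi_e(t)\ge0$ if $t_e=\ell_e$. By Theorem~\ref{t:PM} we may fix $t$ with $\varphi_e(t)=0$ for every $e$.

Let $S_e=\{x\in V(P_e):p_e(x)<t_e\}$. This is an initial segment of $P_e$, and it does not contain the head of $e$. For a root $u$, let $U_u$ consist of $u$ and all the sets $S_e$ with $e$ directed out of $u$. Then $U_u$ induces a connected subgraph and contains no other root.

These sets are pairwise disjoint. Otherwise a non-root vertex $x$ lies in $S_e\cap S_f$ for some edges $e$ and $f$ with distinct tails. Its color is a common end of $e$ and $f$, and by hypothesis it is not the head of both. So we may assume that it is the head of $e$ and the tail of $f$. Then \eqref{e:min} is positive, contradicting $\varphi_e(t)=0$.

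Now let $e$ be directed from $u$ to $v$. If $t_e=\ell_e$ then $v$ has a neighbor in $U_u$. Otherwise \eqref{e:min} equals zero for some $f$ and $x$, and we write $x_e=x$. As $p_e(x_e)\le t_e<\ell_e$, the vertex $x_e$ is not a root. Its predecessor on $P_e$ is in $U_u$, and its predecessor on $P_f$ is in $U_v$. It does not belong to $U_w$ for any $w\ne u,v$, since it has color $v$ and would then lie on the path of a second edge with head $v$.

Finally, add each vertex $x_e$ that is not yet in any of the sets to $U_{c(x_e)}$. The sets remain disjoint and connected. For every edge $e=uv$ with $t_e<\ell_e$, the vertex $x_e$ now lies in one of $U_u$ and $U_v$ and has a neighbor in the other. Thus we have a rooted $H$-model.
\end{proof}

\section{Proof of Theorem~\ref{t:surface}}\label{s:surface}

Place a new vertex at every crossing of two adjacent edges in $D$, and keep one edge from every resulting class of parallel edges. This gives a graph $\Gamma$ drawn on $S$ with at most $\crs_-(D)$ crossings. Color each vertex of $G$ by itself. Color each new vertex by the common end of the two edges that cross there, which is unique as $G$ is simple. The vertices met by an edge $uv$ of $G$ form, in order, a path $P_{uv}$ of $\Gamma$ in the colors $u$ and $v$. So we have a $G$-system in $\Gamma$.

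\begin{claim}\label{c:model}
$\Gamma$ has a rooted $G$-model.
\end{claim}

\begin{proof}
If (i) holds, let $H$ be the spanning subgraph of $G$ formed by the edges that cross an adjacent edge. By Lemma~\ref{l:bipartite}, $\Gamma$ has a rooted $H$-model. Every edge of $G$ not in $H$ is an edge of $\Gamma$ between two roots, so this is a rooted $G$-model.

If (ii) holds, then the paths of two edges with a common head share no new vertex, and Lemma~\ref{l:oriented} applies.
\end{proof}

By Claim~\ref{c:model}, $G$ is a minor of $\Gamma$. If $\crs_-(D)=0$ then $\Gamma$ is embedded in $S$, and so $G$ embeds in $S$. If $G$ has maximum degree at most three then $\Gamma$ contains a subdivision of $G$. Its drawing, with any self-crossings of edges of $G$ removed by erasing loops, is a drawing of $G$ with at most $\crs_-(D)$ crossings. This proves Theorem~\ref{t:surface}.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

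Name the vertices of $G$ by $1,\dots,n$ from left to right in $D$. Their positions are fixed throughout this section. We begin by recording only on which side each edge passes each vertex.

The \emph{span} of an edge $e$ with ends $a<b$ is $I_e=\{a,a+1,\dots,b\}$. A \emph{route} for $e$ is a function $z_e:I_e\to\{-1,0,1\}$ that vanishes exactly at $a$ and $b$. A \emph{routing} $z$ is a choice of a route for every edge. A monotone drawing determines a routing, in which $z_e(i)=1$ if $e$ passes above $i$, and $z_e(i)=-1$ if $e$ passes below $i$.

For routes $z_e$ and $z_f$ of distinct edges, let $s(z_e,z_f)$ be the number of sign changes in the sequence of non-zero values of $z_e-z_f$ on $I_e\cap I_f$. If $z_e(i)>z_f(i)$ then $e$ is strictly higher than $f$ on the vertical line through $i$. Hence any two monotone curves with these routes meet in at least $s(z_e,z_f)$ interior points. These lower bounds can be attained simultaneously.

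\begin{claim}\label{c:realize}
Every routing $z$ is determined by a monotone drawing in which any two edges $e$ and $f$ cross exactly $s(z_e,z_f)$ times.
\end{claim}

\begin{proof}
For each vertex $i$, order the edges $e$ with ends $a<i<b$ lexicographically by the sequences
$$\big(z_e(i),z_e(i+1),\dots,z_e(b),\ z_e(i-1),z_e(i-2),\dots,z_e(a)\big).$$
This is a linear order. Indeed, if two edges have distinct right ends then their sequences differ no later than at the smaller right end, and otherwise they differ no later than at the larger left end.

Choose points for these edges on the vertical line through $i$, from bottom to top in this order, with the points of edges with $z_e(i)=-1$ below $i$ and the others above $i$. Draw each edge as the polygonal line through its ends and its chosen points. Choosing the points generically, we may assume that no three edges share an interior point.

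Consider distinct edges $e$ and $f$, and let $i\in I_e\cap I_f$ not be a common end. The difference of their heights at $i$ has the sign of the first non-zero value of $z_e-z_f$ at or after $i$. If there is no such value, it has the sign of the last non-zero value before $i$. So the difference of heights changes sign exactly $s(z_e,z_f)$ times. Between two consecutive vertical lines the edges cross once if this sign changes, and otherwise they do not cross.
\end{proof}

The \emph{cost} of a routing $z$ is
$$\kappa(z)=\sum_{\{f,h\}}s(z_f,z_h),$$
where the sum is over pairs of independent edges. The routing determined by $D$ has cost at most $\crs_-(D)$.

Call two distinct edges \emph{siblings} if they have the same left end or the same right end. The spans of two adjacent edges that are not siblings share only one vertex, so such edges never cross. Let $e$ and $f$ be siblings. One end of the interval $I_e\cap I_f$ is their common end. Let $m$ be its other end. Then $m$ is an end of exactly one of $e$ and $f$, so $z_e(m)\ne z_f(m)$. We say that $f$ is \emph{above} $e$, and $e$ is \emph{below} $f$, if $z_f(m)>z_e(m)$. An \emph{inversion} of $e$ and $f$ is a vertex of $I_e\cap I_f$ at which $z_f-z_e$ is non-zero and has the sign opposite to its sign at $m$.

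By Claim~\ref{c:realize}, it suffices to find a routing of minimum cost in which no two siblings have an inversion.

To \emph{switch} two siblings $e$ and $f$, exchange the values of $z_e$ and $z_f$ at all their inversions. Denote the resulting routes for $f$ and $e$ by $z_f^e$ and $z_e^f$, respectively. Thus on $I_e\cap I_f$ we have
$$z_f^e=\begin{cases}\max(z_e,z_f)&\text{if $f$ is above $e$,}\\ \min(z_e,z_f)&\text{if $f$ is below $e$,}\end{cases}$$
while $z_f^e=z_f$ at $m$ and outside $I_e\cap I_f$. For an edge $e$, let $z^e$ be the routing that gives every sibling $f$ of $e$ the route $z_f^e$, and gives every other edge $h$, including $e$, its old route $z^e_h=z_h$. The two halves of a switch therefore occur in two different routings, $z^e$ and $z^f$.

\begin{claim}\label{c:far}
If $e$ and $f$ are siblings and $h$ is independent of both, then
$$s(z_f^e,z_h)+s(z_e^f,z_h)\le s(z_f,z_h)+s(z_e,z_h).$$
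\end{claim}

\begin{proof}
Take the drawing from Claim~\ref{c:realize}, and assume by symmetry that $f$ is above $e$. Over their common range of $x$-coordinates, replace $f$ by the upper envelope of $e$ and $f$, and replace $e$ by the lower envelope. The new curves have routes $z_f^e$ and $z_e^f$. They have the same union and the same intersection as the old curves. So the total number of points in which they meet $h$ is still $s(z_f,z_h)+s(z_e,z_h)$, and this number is at least the left side.
\end{proof}

The next claim deals with the crossings that a single switch could turn from adjacent into independent. It is the reason for moving all siblings of $e$ together.

\begin{claim}\label{c:near}
If $f$ is a sibling of $e$, and $h$ is adjacent to $e$ and independent of $f$, then
$$s(z_f^e,z_h^e)\le s(z_f,z_h).$$
\end{claim}

\begin{proof}
Let $e$ have ends $a<b$. By symmetry we assume that $a$ is the left end of $f$. Then $b$ is an end of $h$. If $b$ is the left end of $h$, then $z_h^e=z_h$, and $z_f^e$ agrees with $z_f$ at all vertices from $b$ onwards. So equality holds.

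Otherwise $h$ is a sibling of $e$, and $I_f\cap I_h\subseteq I_e$. Suppose that $f$ and $h$ are both above $e$. At each vertex of $I_f\cap I_h$, the number
$$z_f^e-z_h^e=\max(z_e,z_f)-\max(z_e,z_h)$$
is zero or has the sign of $z_f-z_h$. Hence the number of sign changes does not increase. The same argument applies with minima if both edges are below $e$. If one is above $e$ and the other is below, then $z_e$ lies weakly between $z_f^e$ and $z_h^e$, in the same order at every vertex of $I_f\cap I_h$. In this case $s(z_f^e,z_h^e)=0$.
\end{proof}

\begin{claim}\label{c:average}
$\displaystyle\sum_{e\in E(G)}\big(\kappa(z^e)-\kappa(z)\big)\le0$ for every routing $z$.
\end{claim}

\begin{proof}
Fix $e$. A pair of independent edges can contribute differently to $\kappa(z^e)$ and $\kappa(z)$ only if one of them, say $f$, is a sibling of $e$. Let $h$ be the other one, and note that $h\neq e$. If $h$ is adjacent to $e$ then the contribution does not increase, by Claim~\ref{c:near}. Otherwise $h$ is independent of $e$ and keeps its route. Therefore the sum in the claim is at most
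$$\sum_{(e,f,h)}\big(s(z_f^e,z_h)-s(z_f,z_h)\big),$$
taken over ordered triples in which $e$ and $f$ are siblings and $h$ is independent of both. By Claim~\ref{c:far}, the terms for $(e,f,h)$ and $(f,e,h)$ have a non-positive sum.
\end{proof}

It remains to break ties between routings of equal cost. For a route $\zeta$ with domain $I$ and for $1\le k<n$, let
$$q_k(\zeta)=\sum_{i,\,i+k\in I}\big(\zeta(i+k)-\zeta(i)\big)^2,$$
and let $q(\zeta)=(q_1(\zeta),\dots,q_{n-1}(\zeta))$. For a routing $z$ let $q(z)=\sum_e q(z_e)$. We compare vectors in the lexicographic order $\prec$, which is compatible with addition.

\begin{claim}\label{c:potential}
If siblings $e$ and $f$ have an inversion, then $q(z_f^e)+q(z_e^f)\prec q(z_f)+q(z_e)$.
\end{claim}

\begin{proof}
Assume that $f$ is above $e$. Let $J=I_e\cap I_f$, let $d=z_f-z_e$ on $J$, and let $m$ be as before. Then $d(m)>0$, and the inversions are the vertices at which $d$ is negative. Let $r$ be the minimum of $|i-j|$ over $i,j\in J$ with $d(i)<0<d(j)$.

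Let $k\le r$, and consider the contribution to $q_k(z_f)+q_k(z_e)$ of two vertices at distance $k$. The switch does not change this contribution if both vertices are inversions, or if neither is. So let one of them be an inversion $i$, and let the other one, $j$, not be an inversion. If $j\in(I_e\cup I_f)\setminus J$, then $m$ lies strictly between $i$ and $j$, and so $k>|i-m|\ge r$, which is impossible. Thus we may assume that $j\in J$. The contribution then changes by
\begin{align*}
&\big(z_e(i)-z_f(j)\big)^2+\big(z_f(i)-z_e(j)\big)^2-\big(z_f(i)-z_f(j)\big)^2-\big(z_e(i)-z_e(j)\big)^2\\
&\qquad=2d(i)d(j)\le0.
\end{align*}
By the choice of $r$, this change is always zero if $k<r$, and it is negative for at least one pair if $k=r$.
\end{proof}

We can now complete the proof of Theorem~\ref{t:main}. There are finitely many routings, so we may choose $z$ with $(\kappa(z),q(z))$ lexicographically minimum. Suppose that two siblings have an inversion. We have
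$$\sum_{e}\big(q(z^e)-q(z)\big)=\sum_{\{e,f\}}\big(q(z_f^e)+q(z_e^f)-q(z_f)-q(z_e)\big),$$
where the second sum is over pairs of siblings. Pairs with no inversion contribute zero, so this vector is lexicographically negative by Claim~\ref{c:potential}. Together with Claim~\ref{c:average} this gives
$$\sum_e\Big(\big(\kappa(z^e),q(z^e)\big)-\big(\kappa(z),q(z)\big)\Big)\prec0.$$
Hence some term of this sum is negative, contrary to the choice of $z$.

Thus $s(z_e,z_f)=0$ for all adjacent edges $e$ and $f$. Let $D'$ be the drawing obtained from $z$ by Claim~\ref{c:realize}. No two adjacent edges cross in $D'$, and $\crs(D')=\kappa(z)\le\crs_-(D)$. This completes the proof of Theorem~\ref{t:main}.

\section{Concluding remarks}\label{s:remarks}

Theorem~\ref{t:main} shows that no monotone example separates the two crossing numbers, and we take this as evidence for a positive answer to Problem~\ref{p:plane}.

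\begin{conj}\label{c:plane}
$\crs_-(G)=\crs(G)$ for every graph $G$.
\end{conj}

The averaging in Claim~\ref{c:average} uses monotonicity only through Claims~\ref{c:far} and~\ref{c:near}. In an arbitrary drawing two adjacent edges may pass through their crossings in different orders, and we do not know of a switch that has both properties in this case.

Condition (ii) of Theorem~\ref{t:surface} holds whenever every edge is involved in at most two crossings with adjacent edges. Indeed, these crossings then form a multigraph of maximum degree at most two on $E(G)$. So each of them can be assigned to one of its two edges, with no edge used twice. Now direct each assigned edge away from the common end of the two edges at its crossing.

Finally, the following would extend Theorem~\ref{t:surface} to all drawings with no independent crossings.

\begin{conj}\label{c:surface}
Problem~\ref{p:surface} has a positive answer for every surface.
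\end{conj}

It cannot be derived by extending Lemma~\ref{l:bipartite} to all graphs. Kriesell and Mohr~\cite{KM} give a graph $H$ on seven vertices and an $H$-system with no rooted $H$-model. A proof would have to use the extra freedom available on a surface, where several edges can run alongside the same arc.

\end{document}
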